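\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaBone}{Lemma B1}
\newtheorem*{lemmaBtwo}{Lemma B2}

\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[SDEs with form-bounded drift: an entropy proof]{Stochastic differential equations with form-bounded drift: an entropy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under weaker assumptions, of the theorem of Kinzebulatov and Sem\"{e}nov on weak solutions of It\^{o} equations with form-bounded drift and discontinuous diffusion matrix. It rests on one elementary estimate of the Fisher information.
\end{abstract}

\maketitle

\textbf{1.~}Let $d \geq 3$. The subject of this note is the It\^{o} stochastic differential equation (SDE)
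\begin{equation}
\label{sde}
\tag{$I$}
X(t)=x - \int_0^t b(X(s))ds + \sqrt{2} \int_0^t \sigma(X(s))dW(s), \quad x \in \mathbb R^d,
\end{equation}
with Borel coefficients of the following kind.

\smallskip

1) The drift $b$ is form-bounded, $b \in \mathbf F_\delta$. This means that, for some $\lambda>0$,
$$
\|b\varphi\|_2^2 \leq \delta\big(\|\nabla \varphi\|_2^2+\lambda\|\varphi\|_2^2\big), \quad \varphi \in W^{1,2}.
$$

2) The matrix $a:=\sigma\sigma^{\intercal}$ satisfies $I \leq a \leq \xi I$ for some $\xi<\infty$, and its distributional divergence $\nabla a$, $(\nabla a)^k:=\sum_i\nabla_i a_{ik}$, belongs to $\mathbf F_{\delta_a}$.

\smallskip

Typical examples are $b(x)=\sqrt{\delta}\frac{d-2}{2}|x|^{-2}x$ and $a(x)=I+c|x|^{-2}x\otimes x$, $c>0$. The lower bound $a \geq I$ is the normalization adopted in \cite{KiS1}.

Weak solvability of \eqref{sde} was established by Portenko \cite{P} for H\"{o}lder continuous $a$ and $|b| \in L^p$, $p>d$, and by Bass and Chen \cite{BC} for $a=I$ and $b$ in the Kato class. Kinzebulatov and Sem\"{e}nov \cite[Theorem 1]{KiS1} treated form-bounded $b$ and matrices $a$ all of whose first derivatives are form-bounded, with small relative bounds. They took the Feller semigroup of \cite{KiS2} and showed that its process solves \eqref{sde} for every $x$. Their proof goes through a $\sup$-norm estimate for the Kolmogorov equation with $|b|$ in the right-hand side, which they deduce from weighted $L^q$ bounds on the gradient of the solution. Gradient bounds also underlie the recent work on strong solutions \cite{BK,LZ}. For $a=I$, De Giorgi's iterations in $L^p$ can take their place, and then all $\delta<4$ are allowed \cite{KiS4,KiS5}.

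The proof below needs no $L^q$ gradient bounds, weights or iterations. We fix $x$ and differentiate the entropy of the law of $X(t)$. The derivative controls the Fisher information of this law, which in turn controls $\mathbb E|b(X(t))|^2$ by the definition of $\mathbf F_\delta$. The obstacle is that the Fisher information is not integrable at $t=0$, since the initial entropy is $-\infty$. We therefore differentiate an \textit{exponential} of the entropy. It is positive, so its initial value can be discarded, and we obtain a bound on the integral of the Fisher information raised to the power $\frac34$. The theorem follows from this bound by weak convergence.

The ingredients have a history. The joint use of the entropy and the first moment is due to Nash \cite{N}. For form-bounded drifts with $\delta<4$ these two quantities are estimated in \cite[Sect.\,3]{KiS3}, following earlier work of Sem\"{e}nov, on the way to heat kernel bounds. The inequality between the exponential of the entropy and the Fisher information goes back to Stam \cite{St}. Fournier, Hauray and Mischler \cite{FHM} used the Fisher information to prove tightness and to pass to the limit in a singular drift, for vortex systems with finite initial entropy. Our contribution is the way these ideas are combined in Lemma B1, and the observation that this lemma suffices.

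\medskip

\textbf{2.~}We assume throughout that
\begin{equation}
\label{cond}
\sqrt{\delta}+\sqrt{\delta_a}<2.
\end{equation}
The coefficients are regularized as in \cite{KiS1}:
$$
b_n:=e^{\varepsilon_n\Delta}(\mathbf 1_nb), \qquad a_n:=I+e^{\epsilon_n\Delta}\big(\eta_n(a-I)\big), \qquad \varepsilon_n,\epsilon_n \downarrow 0,
$$
where $\mathbf 1_n$ is the indicator of $\{y: |y| \leq n,\ |b(y)| \leq n\}$ and $\eta_n(y):=1 \wedge (n+1-|y|)_+$. Put $\hat b:=\nabla a+b$, $\hat b_n:=\nabla a_n+b_n$, and fix $\beta$ with $\sqrt{\delta}+\sqrt{\delta_a}<\beta<2$. Then
\begin{equation}
\label{H}
\tag{$H$}
\begin{array}{c}
a_n,\ b_n \text{ are smooth and bounded together with all derivatives},\\[1mm]
I \leq a_n \leq \xi I, \qquad b_n,\hat b_n \in \mathbf F_{\beta^2} \text{ with a common } \lambda \geq 1.
\end{array}
\end{equation}
Indeed, the inequality in 1) is preserved by truncations and translations of the vector field, hence also by $e^{\varepsilon\Delta}$ (Minkowski's inequality). Since $\nabla a_n=e^{\epsilon_n\Delta}\big(\eta_n\nabla a+(a-I)\nabla\eta_n\big)$, the relative bound of $\hat b_n$ is at most $(\sqrt{\delta}+\sqrt{\delta_a}+\xi\lambda^{-1/2})^2$, and this is less than $\beta^2$ for large $\lambda$. We also have
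\begin{equation}
\label{coef}
a_n \rightarrow a, \quad b_n \rightarrow b, \quad \hat b_n \rightarrow \hat b \quad \text{ in } L^2_{\loc},
\end{equation}
because the functions being mollified converge in $L^2_{\loc}$ and have uniformly bounded $L^2$ norms on unit balls.

Set
$$
\Lambda_n:=-a_n\cdot\nabla^2+b_n\cdot\nabla=-\nabla\cdot a_n\nabla+\hat b_n\cdot\nabla.
$$
Let $C_\infty$ be the space of continuous functions vanishing at infinity, with the $\sup$-norm. The Feller semigroup in the theorem is, by definition,
\begin{equation}
\label{feller}
e^{-t\Lambda}f:=\lim_n e^{-t\Lambda_n}f \quad \text{ in } C_\infty, \text{ locally uniformly in } t \geq 0 \qquad (f \in C_\infty).
\end{equation}
In \cite{KiS1} it is denoted by $e^{-t\Lambda_{C_\infty}(a,\nabla a+b)}$, and the existence of the limit is quoted from \cite{KiS2}. We use nothing about this semigroup except \eqref{feller}. To be independent of \cite{KiS2} as well, we show in Appendix A that the limit exists whenever \eqref{cond} holds. A reader who takes the semigroup as given, as in \cite{KiS1}, can omit the appendix.

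\medskip

\textbf{3.~}Let $\mathbb P_x$, $x \in \mathbb R^d$, be the laws of the Feller process determined by $e^{-t\Lambda}$. A priori they are defined on the space $\bar\Omega_D$ of c\`{a}dl\`{a}g paths in $\mathbb R^d\cup\{\infty\}$ absorbed at $\infty$. Let $\Omega:=C([0,\infty[,\mathbb R^d)$, with coordinate process $X$ and natural filtration $\mathcal G_t$.

\begin{theorem}[It\^{o} SDE]
\label{mainthm}
Assume {\rm 1), 2)} and \eqref{cond}. Then, for each $x \in \mathbb R^d$:

\smallskip

{\rm(\textit{i})} $\mathbb P_x(\Omega)=1$, that is, almost all paths are finite and continuous on $[0,\infty[$.

\smallskip

{\rm(\textit{ii})} $\mathbb E_x\int_0^t|b(X(s))|ds<\infty$ for all $t>0$.

\smallskip

{\rm(\textit{iii})} If $f \in C_c^\infty$, or $f(y)=y_i$, or $f(y)=y_iy_j$ $(1 \leq i,j \leq d)$, then
$$
M^f(t):=f(X(t))-f(x)+\int_0^t(-a\cdot\nabla^2f+b\cdot\nabla f)(X(s))ds
$$
is a continuous martingale on $(\Omega,\mathcal G_t,\mathbb P_x)$. On an extension of this space, $X$ is a weak solution of \eqref{sde}.
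\end{theorem}

\begin{remark}
\label{rem1}
This contains \cite[Theorem 1]{KiS1}. The hypotheses there include 1), 2) and, with $\delta_0:=\delta+\delta_a$, the inequality
$$
(q-1)\Big(1-\frac{q\sqrt{\gamma}}{2}\Big)-\big(\sqrt{\delta_0\delta_a}+\delta_0\big)\frac{q^2}{4}-\big(q-2+\|a-I\|_\infty\big)\frac{q\sqrt{\delta_0}}{2}>0
$$
for some $q>2\vee(d-2)$, where $\gamma$ is the sum of the relative bounds of the derivatives of $a$. With $z:=\frac{q}{2}\sqrt{\delta_0}$, the left-hand side is at most $q-1-z^2-(q-2)z=(1-z)(q-1+z)$. Hence $z<1$, so $\delta_0<1$ and $\sqrt{\delta}+\sqrt{\delta_a} \leq \sqrt{2\delta_0}<2$.
\end{remark}

\begin{remark}
The Stratonovich case \cite[Theorem 2]{KiS1} follows too. There $b$ is replaced by $b-\mathsf c$, with a correction $\mathsf c \in \mathbf F_{\delta_{\mathsf c}}$, and the inequality above is assumed for $\delta_0=\delta+\delta_a+\delta_{\mathsf c}$. Thus $\sqrt{\delta}+\sqrt{\delta_{\mathsf c}}+\sqrt{\delta_a}<\sqrt3$. That theorem mollifies $\sigma$ instead of $a$, which makes no difference here, since we only use \eqref{H} and \eqref{coef}. As in \cite{KiS1}, uniqueness in law is not asserted for either equation.
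\end{remark}

Let $\mathbb P^n_x$ be the law on $\Omega$ of the solution of \eqref{sde} with coefficients $b_n$ and $\sqrt{a_n}$. Its semigroup is $e^{-t\Lambda_n}$. Let $p(t,\cdot)$ be the density of $X(t)$ under $\mathbb P^n_x$, and put
$$
\psi:=\sqrt{p}, \qquad K(t):=\|\nabla\psi(t)\|_2^2+\lambda, \qquad m(t):=\mathbb E^n_x|X(t)-x|.
$$
Thus $K \geq 1$, and $4(K-\lambda)$ is the Fisher information of $p$. Fix an arbitrary $T>0$. We denote by $c$, $C$ positive constants that depend only on $d,\xi,\beta,\lambda,T$, and in particular not on $n$ or $x$.

\begin{lemmaBone}
Under \eqref{H},
$$
\int_0^TK^{\frac34}(t)dt \leq C, \qquad \sup_{t \leq T}m(t) \leq C.
$$
\end{lemmaBone}

Define the occupation measure $\nu_n$ on $\mathbb R^d$ by $\nu_n(h):=\mathbb E^n_x\int_0^Th(X(t))dt$.

\begin{lemmaBtwo}
For all $n$, $k$ and all Borel functions $h$,
$$
\nu_n\big(|b_k|^{\frac32}\big) \leq C, \qquad \nu_n(|h|) \leq C\|h\|_d.
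$$
\end{lemmaBtwo}

\section{Proofs of Lemmas B1 and B2}

We write $\langle\cdot\rangle$ for the integral over $\mathbb R^d$. By the classical theory of equations with bounded smooth coefficients, $p$ is smooth for $t>0$ and solves
\begin{equation}
\label{FP}
\partial_tp=\nabla\cdot(a_n\nabla p+\hat b_np).
\end{equation}
Moreover, for $t$ in a compact subinterval of $]0,\infty[$,
$$
p \geq \kappa e^{-|y|^2/\kappa}, \qquad p+|\nabla p|+|\nabla^2p| \leq \kappa^{-1}e^{-\kappa|y|^2},
$$
where $\kappa>0$ depends on $n$, $x$ and the interval (\cite[Theorem 7]{A}, \cite[Ch.\,IV, \S 13]{LSU}). So $|\log p|$ grows at most quadratically. These qualitative bounds serve only to justify differentiation under the integral sign and integration by parts. For instance, integrating by parts over large balls gives $4\|\nabla\psi\|_2^2=-\langle\Delta p\,\log p\rangle<\infty$, so $\psi(t) \in W^{1,2}$.

As $\|\psi\|_2=1$, condition \eqref{H} and the Sobolev inequality give
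\begin{equation}
\label{basic}
\|b_k\psi\|_2 \leq \beta K^{\frac12}, \qquad \|\hat b_k\psi\|_2 \leq \beta K^{\frac12}, \qquad \|p\|_{\frac{d}{d-2}}=\|\psi\|^2_{\frac{2d}{d-2}} \leq CK.
\end{equation}

\begin{proof}[Proof of Lemma B1]
Let $Q(t):=-\langle p\log p\rangle$ be the entropy. By \eqref{FP}, $a_n \geq I$ and \eqref{basic},
\begin{equation}
\label{dQ}
Q'=4\langle\nabla\psi\cdot a_n\nabla\psi\rangle+2\langle\psi\hat b_n\cdot\nabla\psi\rangle \geq (4-2\beta)K-4\lambda.
\end{equation}
Jensen's inequality for the probability measure $p\,dy$ gives
\begin{align*}
-\tfrac{2}{d-2}Q&=\big\langle p\log p^{\frac{2}{d-2}}\big\rangle \leq \log\big\langle p^{\frac{d}{d-2}}\big\rangle \leq \tfrac{d}{d-2}\log(CK),\\
Q-1&=\big\langle p\log\big(p^{-1}e^{-|\cdot-x|/m}\big)\big\rangle \leq \log\big\langle e^{-|\cdot-x|/m}\big\rangle=\log(Cm^d),
\end{align*}
that is,
\begin{equation}
\label{two}
cK^{-\frac12} \leq e^{Q/d} \leq Cm.
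\end{equation}
Put $N(t):=\exp\frac{Q(t)+4\lambda t}{2d}$. Since $\beta<2$, \eqref{dQ} and the first inequality in \eqref{two} yield
$$
N' \geq \frac{2-\beta}{d}NK \geq cK^{\frac34}.
$$
We integrate over $[s,T]$, discard $N(s)>0$, and let $s\downarrow0$. By the second inequality in \eqref{two},
$$
J:=\int_0^TK^{\frac34}dt \leq CN(T) \leq Cm(T)^{\frac12}<\infty.
$$
On the other hand, $\mathbb E^n_x|b_n(X(t))| \leq \|b_n\psi\|_2 \leq \beta K^{\frac34}$, so the SDE gives
$$
m(t) \leq \beta J+\sqrt{2d\xi T}, \quad t \leq T.
$$
Therefore $J^2 \leq C(1+J)$. Hence $J \leq C$, and then $m(t) \leq C$.
\end{proof}

\begin{proof}[Proof of Lemma B2]
By H\"{o}lder's inequality and \eqref{basic},
\begin{gather*}
\big\langle|b_k|^{\frac32}p\big\rangle \leq \|b_k\psi\|_2^{\frac32} \leq CK^{\frac34},\\
\langle|h|p\rangle \leq \|h\psi\|_2 \leq \|h\|_d\|\psi\|_{\frac{2d}{d-2}} \leq C\|h\|_dK^{\frac34}.
\end{gather*}
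Integrate in $t$ and apply Lemma B1.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

What remains is a standard weak convergence argument (compare \cite{KiS4}).

\begin{lemma}
\label{l1}
$\mathbb P_x(\Omega)=1$, and $\mathbb P^n_x\rightarrow\mathbb P_x$ weakly on $\Omega$.
\end{lemma}

\begin{proof}
Under $\mathbb P^n_x$ write $X=x-A+Y$, where $A(t):=\int_0^tb_n(X(s))ds$ and $Y$ is the stochastic integral. For $s,t \leq T$,
\begin{gather*}
|A(t)-A(s)| \leq |t-s|^{\frac13}\Big(\int_0^T|b_n(X(r))|^{\frac32}dr\Big)^{\frac23},\\
\mathbb E^n_x|Y(t)-Y(s)|^4 \leq C|t-s|^2.
\end{gather*}
By Lemma B2 and Kolmogorov's criterion, the $\frac15$-H\"{o}lder seminorm of $X$ on $[0,T]$ has $\mathbb P^n_x$-expectation at most $C$. As $T$ is arbitrary, $\{\mathbb P^n_x\}_n$ is tight on $\Omega$.

Let $\mathbb P$ be a limit point. For $0 \leq t_1<\dots<t_k$ and $f_1,\dots,f_k \in C_\infty$,
$$
\mathbb E^n_x\prod_{j=1}^kf_j(X(t_j))=\big(e^{-t_1\Lambda_n}f_1e^{-(t_2-t_1)\Lambda_n}f_2\cdots e^{-(t_k-t_{k-1})\Lambda_n}f_k\big)(x).
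$$
By \eqref{feller}, this converges to $\mathbb E_x\prod_jf_j(X(t_j))$. So the laws of $(X(t_j))_{j \leq k}$ under $\mathbb P$ and $\mathbb P_x$ agree on $(\mathbb R^d)^k$. This set has full mass for the first law, hence also for the second. Thus $\mathbb P_x$ is the image of $\mathbb P$ under the inclusion $\Omega\subset\bar\Omega_D$, which proves both assertions.
\end{proof}

Set $\nu(h):=\mathbb E_x\int_0^Th(X(t))dt$. By Lemma \ref{l1}, $\nu_n(h)\rightarrow\nu(h)$ for bounded continuous $h$. In view of \eqref{coef}, we may pass to a subsequence and assume that $a_k\rightarrow a$ and $b_k\rightarrow b$ a.e.

\begin{lemma}
\label{l2}
The measure $\nu$ is absolutely continuous, and $\nu\big(|b|^{\frac32}\big) \leq C$.
\end{lemma}

\begin{proof}
For open $U$, Lemma B2 gives $\nu(U) \leq \liminf_n\nu_n(U) \leq C|U|^{\frac1d}$. So $\nu$ vanishes on Lebesgue null sets, and $b_k\rightarrow b$ $\nu$-a.e. Since $\nu(|b_k|^{\frac32})=\lim_n\nu_n(|b_k|^{\frac32}) \leq C$, the second assertion follows from Fatou's lemma.
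\end{proof}

\begin{lemma}
\label{l3}
If $f \in C_c^\infty$, then $M^f$ is a continuous martingale under $\mathbb P_x$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2}, $M^f$ is continuous and integrable. Put $g_k:=\Lambda_kf \in C_c^\infty$ and $g:=-a\cdot\nabla^2f+b\cdot\nabla f$. Then $g_k\rightarrow g$ in $L^1$ and a.e., and $|g_k| \leq C_f(1+|b_k|)$. Let $\vartheta:=\frac{d}{3d-2}$, so that $\frac{\vartheta}{d}+\frac32(1-\vartheta)=1$. By H\"{o}lder's inequality and both estimates of Lemma B2,
\begin{equation}
\label{diff}
\nu_n(|g_k-g_l|) \leq \nu_n\big(|g_k-g_l|^{\frac1d}\big)^{\vartheta}\nu_n\big(|g_k-g_l|^{\frac32}\big)^{1-\vartheta} \leq C_f\|g_k-g_l\|_1^{\vartheta/d}.
\end{equation}
Letting $n\rightarrow\infty$, and then $k\rightarrow\infty$ with Fatou's lemma, we get
\begin{equation}
\label{diff2}
\nu(|g-g_l|) \leq C_f\|g-g_l\|_1^{\vartheta/d}.
\end{equation}

Set $M_l(t):=f(X(t))-f(x)+\int_0^tg_l(X(r))dr$. Let $s<t \leq T$, and let $\Phi:\Omega\rightarrow[-1,1]$ be continuous and $\mathcal G_s$-measurable. By It\^{o}'s formula $M_n$ is a $\mathbb P^n_x$-martingale, so
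$$
\big|\mathbb E^n_x\big[\Phi\,(M_l(t)-M_l(s))\big]\big| \leq \nu_n(|g_n-g_l|).
$$
The functional under the expectation is bounded and continuous on $\Omega$. We let $n\rightarrow\infty$, using Lemma \ref{l1} and \eqref{diff}, and then replace $M_l$ by $M^f$, using \eqref{diff2}:
$$
\big|\mathbb E_x\big[\Phi\,(M^f(t)-M^f(s))\big]\big| \leq 2C_f\|g-g_l\|_1^{\vartheta/d}.
$$
The right-hand side tends to $0$ as $l\rightarrow\infty$.
\end{proof}

\begin{lemma}
\label{l4}
On an extension of $(\Omega,\mathcal G_t,\mathbb P_x)$ the process $X$ solves \eqref{sde}. If $f(y)=y_i$ or $f(y)=y_iy_j$, then $M^f$ is a continuous martingale under $\mathbb P_x$.
\end{lemma}

\begin{proof}
On any ball, $f$ coincides with a function in $C_c^\infty$. Stopping $X$ on exit from large balls, we see from Lemma \ref{l3} that $M^f$ is a continuous local martingale. The local martingale property for all the functions $y_i$, $y_iy_j$ implies that \eqref{sde} holds with a Brownian motion $W$ defined on an extension of the space \cite[Proposition 5.4.6]{KaS}.

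By \eqref{sde}, Lemma \ref{l2} and Doob's inequality, $\mathbb E_x\sup_{t \leq T}|X(t)|<\infty$. By It\^{o}'s formula, $M^f=\sqrt2\int_0^{\cdot}\nabla f(X)\cdot\sigma(X)dW$. Since $\sigma$ is bounded and $|\nabla f(y)| \leq 1+2|y|$, the Burkholder--Davis--Gundy inequality in $L^1$ gives
$$
\mathbb E_x\sup_{t \leq T}|M^f(t)| \leq C\,\mathbb E_x\Big(\int_0^T|\nabla f(X(t))|^2dt\Big)^{\frac12} \leq C\Big(1+\mathbb E_x\sup_{t \leq T}|X(t)|\Big)<\infty.
$$
Hence the local martingale $M^f$ is a martingale.
\end{proof}

Assertion (\textit{i}) is contained in Lemma \ref{l1}, assertion (\textit{ii}) in Lemma \ref{l2}, and assertion (\textit{iii}) in Lemmas \ref{l3} and \ref{l4}. This proves Theorem \ref{mainthm}.

\appendix

\section{}

Here we deduce from Lemma B1 that the limit \eqref{feller} exists. Steps 1) and 2) adapt Nash's proof of H\"{o}lder continuity \cite{N} (for his $G$-function with form-bounded drift, see \cite{KiS3}). Steps 3) and 4) follow the plan used in \cite{KiS5} for $a=I$, and the $L^q$ computation in 3) goes back to \cite{KS}.

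Condition \eqref{H} is preserved, with the same constants, when $(a_n,b_n)$ is replaced by $\big(a_n(x_0+r\,\cdot),\,rb_n(x_0+r\,\cdot)\big)$, $0<r \leq 1$. These are the coefficients of the process $r^{-1}(X(r^2t)-x_0)$. So Lemma B1 with $T=1$ gives $m(t) \leq C\sqrt t$ for $t \leq 1$ and, by the Markov property,
\begin{equation}
\label{mom}
\mathbb E^n_x|X(t)-x| \leq C(\sqrt t+t), \quad t>0.
\end{equation}

\smallskip

1) \textit{Let $p$, $\tilde p$ correspond to two initial points in the closed unit ball. Then $\langle p(1)\wedge\tilde p(1)\rangle \geq \theta$, where $\theta \in\,]0,1[$ depends only on $d,\xi,\beta,\lambda$.}

\smallskip

By \eqref{mom}, there is a constant $R$ such that $p(t)$ gives mass at least $\frac34$ to the ball $B_R=\{|y|<R\}$ for all $t \leq 1$. The set $E_t:=\{y \in B_R: p(t,y) \geq e^{-C_1}\}$, where $e^{C_1}:=4|B_R|$, then has mass at least $\frac12$. By Lemma B1, $K \leq C$ on a set $S\subset\,]0,1]$ of measure at least $\frac12$. For $t \in S$, \eqref{basic} gives $\frac12 \leq \|p\|_{\frac{d}{d-2}}|E_t|^{\frac2d} \leq C|E_t|^{\frac2d}$, so $|E_t| \geq c$.

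Let $\zeta$ be the positive multiple of $(R+1-|y|)_+$ with $\|\zeta\|_2=1$. Put $w:=\log p$ and $G(t):=\langle\zeta^2w\rangle$. By \eqref{FP}, \eqref{H} and Young's inequality,
$$
G'=\big\langle(a_n\nabla w+\hat b_n)\cdot(\zeta^2\nabla w-2\zeta\nabla\zeta)\big\rangle \geq \tfrac12\|\zeta\nabla w\|_2^2-C_2.
$$
The weight $\zeta^2$ is continuous, compactly supported and has convex superlevel sets, so it satisfies the Poincar\'{e} inequality $\|\zeta\nabla w\|_2^2 \geq c\|\zeta(w-G)\|_2^2$ \cite[Lemma 3]{M}. Restricting the last integral to $E_t$, we obtain
$$
G' \geq c\mathbf 1_S(-G-C_1)_+^2-C_2.
$$
Thus $Z:=-G-C_1-C_2t$ satisfies $Z' \leq -c\mathbf 1_SZ_+^2$. If $Z(1)>0$, then $Z>0$ and $(1/Z)' \geq c\mathbf 1_S$ on $]0,1]$, whence $Z(1) \leq 2/c$. In either case $G(1) \geq -C$, and the same holds for $\tilde p$. Finally, $\log(p\wedge\tilde p) \geq \log p+\log\tilde p-p-\tilde p$, so by Jensen's inequality $\log\langle\zeta^2(p\wedge\tilde p)\rangle \geq -C$ at $t=1$.

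\smallskip

2) \textit{Let $f \in C_c^\infty$ and $\mu \geq 2\lambda$. The sequence $u_n:=(\mu+\Lambda_n)^{-1}f$ is relatively compact in $C_\infty$.}

\smallskip

Let $r:=|x-\tilde x| \in\,]0,1]$. By 1) and scaling, the laws of $X(r^2)$ under $\mathbb P^n_x$ and $\mathbb P^n_{\tilde x}$ admit a coupling $(V,\tilde V)$ in which $V=\tilde V$ with probability at least $\theta$. By \eqref{mom}, $\mathbb E|V-\tilde V| \leq Cr$. By H\"{o}lder's inequality,
$$
\mathbb E|V-\tilde V|^\alpha \leq (1-\theta)^{1-\alpha}(Cr)^\alpha \leq \big(1-\tfrac\theta2\big)r^\alpha
$$
for a small constant $\alpha>0$. The $\alpha$-H\"{o}lder seminorm $[u_n]_\alpha$ on $\mathbb R^d$ is finite, as $u_n$ is bounded and Lipschitz. Since $\|u_n-e^{-r^2(\mu+\Lambda_n)}u_n\|_\infty \leq r^2\|f\|_\infty$, we get
$$
|u_n(x)-u_n(\tilde x)| \leq \Big(\big(1-\tfrac\theta2\big)[u_n]_\alpha+2\|f\|_\infty\Big)r^\alpha.
$$
This also holds for $r>1$, because $\|u_n\|_\infty \leq \|f\|_\infty$. Hence $[u_n]_\alpha \leq 4\theta^{-1}\|f\|_\infty$. By \eqref{mom} and Chebyshev's inequality, $u_n(x)=\int_0^\infty e^{-\mu t}\mathbb E^n_xf(X(t))dt\rightarrow0$ as $|x|\rightarrow\infty$, uniformly in $n$. The Arzel\`{a}--Ascoli theorem now applies.

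\smallskip

3) \textit{The sequence $u_n$ has only one limit point.}

\smallskip

Testing $(\mu+\Lambda_n)u_n=f$ with $\chi^2u_n$, $\chi \in C_c^\infty$, gives $\|\chi\nabla u_n\|_2^2 \leq C_{\chi,f}(1+\|\chi\nabla u_n\|_2)$. So $u_n$ is bounded in $W^{1,2}_{\loc}$. By \eqref{coef}, every limit point $u$ lies in $C_\infty\cap W^{1,2}_{\loc}$ and is a weak solution of $\mu u-\nabla\cdot a\nabla u+\hat b\cdot\nabla u=f$.

Let $v$ be the difference of two limit points. Take $\varepsilon>0$ and $q>2$ with $2-\frac2q \geq \beta$. The function $(v-\varepsilon)_+^{q-1}$ belongs to $W^{1,2}$ and has compact support, so we can test the equation for $v$ with it. For $\varphi:=(v-\varepsilon)_+^{q/2}$ this gives
$$
\mu\|\varphi\|_2^2+\frac{4(q-1)}{q^2}\|\nabla\varphi\|_2^2 \leq \frac2q\|\hat b\varphi\|_2\|\nabla\varphi\|_2 \leq \frac{2\beta}{q}\big(\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2\big).
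$$
By the choice of $q$ and $\mu$, $\varphi=0$. Hence $v \leq 0$, and by symmetry $v=0$.

\smallskip

4) By 2), 3) and the density of $C_c^\infty$, the resolvents $(\mu+\Lambda_n)^{-1}$ converge strongly in $C_\infty$ for $\mu \geq 2\lambda$. By \eqref{mom},
$$
\|\mu(\mu+\Lambda_n)^{-1}f-f\|_\infty \leq C\mu^{-\frac12}\|\nabla f\|_\infty, \quad f \in C_c^\infty,
$$
so $\mu(\mu+\Lambda_n)^{-1}\rightarrow1$ strongly as $\mu\rightarrow\infty$, uniformly in $n$. By Trotter's theorem \cite[Ch.\,IX, \S 2.5]{K}, contraction $C_0$ semigroups whose resolvents have these two properties converge strongly, locally uniformly in $t$, to a contraction $C_0$ semigroup. The limit preserves positivity because each $e^{-t\Lambda_n}$ does. This proves \eqref{feller}.

\end{document}
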